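\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Vs}{V_\star}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
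\allowdisplaybreaks

\title{Optimal rates and stability without localization\\ for front-type modulated waves in Ginzburg-Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study front-type modulated waves of the bistable complex Ginzburg-Landau equation, which join the zero state to a homogeneous oscillation. Beyn and D\"oding proved stability with asymptotic phase for perturbations that are small in a Sobolev space with an algebraic weight of order greater than nine. Under the same spectral hypotheses we prove orbital stability for perturbations that are merely small in $L^\infty$, and we also admit large, slowly varying phase modulations. An asymptotic phase exists as soon as the perturbation lies in some $L^p$, $p<\infty$, and giving up $m$ powers of the weight yields the decay rate $t^{-m}$. The rates are optimal for every such wave. Without localization the front may drift logarithmically in time. The proof factors the solution into a far field, controlled by pointwise Gaussian bounds, and a core, for which there is a spectral gap.
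\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of perturbed fronts in the gauge invariant parabolic equation
\begin{equation}\label{Evo}
U_t=\alpha U_{xx}+G(|U|^2)U,\qquad U(x,t)\in\C,\quad x\in\R,\ t\ge0,
\end{equation}
with $\Re\alpha>0$. The main example is the quintic complex Ginzburg-Landau equation, in which $G$ is a polynomial of degree two. The fronts in question are modulated waves
\begin{equation}\label{MW}
U_\star(x,t)=e^{-i\omega t}\Vs(x-ct),\qquad \Vs(-\infty)=0,\quad \Vs(+\infty)=V_\infty\neq0,\quad c>0,
\end{equation}
both of whose limit states are stable. Because the phase of the oscillation at $+\infty$ is neutral, the essential spectrum of the linearization reaches the origin.

Beyn and D\"oding \cite[Theorem 2.1]{BD25} proved the following. Let $H^1_k$ be the Sobolev space with weight $(1+x^2)^{k/2}$, let $k>m>\frac92$, and let the initial perturbation $u_0$ be small in $H^1_r$ for some $r>k+m$. Then the solution $V$ in the co-moving frame satisfies
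\begin{equation}\label{old}
\|V(t)-\Vs(\cdot-\tau(t))\|_{H^1_k}\lesssim t^{1-\frac{m^*}2},\qquad |\tau(t)-\tau_\infty|\lesssim t^{2-\frac{m^*}2},
\end{equation}
with an exponent $m^*\le m$. They leave open whether the threshold $\frac92$ can be lowered.

We remove the threshold and determine the exact rates. For all $k,m\ge0$, if $u_0\in H^1_{k+m}$ is small \emph{in $L^\infty$ only}, then
\begin{equation}\label{new}
\|V(t)-\Vs(\cdot-\tau_\infty)\|_{H^1_k}\lesssim t^{-m},\qquad |\tau(t)-\tau_\infty|\lesssim t^{-k-m-\frac14}.
\end{equation}
This is one case of a scale of weighted $L^p$--$L^q$ estimates (Theorem \ref{thm:rates}), whose exponents are optimal (Theorem \ref{thm:sharp}). With no localization at all the wave is still orbitally stable (Theorem \ref{thm:orbital}). A perturbation of size $\epsilon$ then shifts the front by at most $O(\epsilon+\epsilon^2\log t)$, and an explicit quintic example shows that this logarithmic drift occurs. Both stability theorems allow the initial wave to be multiplied by $e^{i\phi_0}$, where $\phi_0$ is bounded and has small derivative but need not be small.

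Let us place these results in the literature. Besides \cite{BD25}, the waves \eqref{MW} are treated in \cite{BD22}, where perturbations converge exponentially to a small limit at $+\infty$, and by Kapitula \cite{Kap94} under restrictions on the coefficients. The use of exponential weights goes back to Sattinger \cite{Sat76}. Sandstede and Scheel \cite[Theorem 6.1]{SS04} use weighted spaces for sinks, which share with our fronts the property that perturbations are transported toward the interface. For viscous shocks, the exchange of spatial for temporal algebraic decay by such a transport is classical; see Kawashima and Matsumura \cite{KM85} and Engler \cite{Eng}. The sharp rates of Avery and Scheel \cite{AS} concern the critical monostable front, where the mechanism is different.

For periodic waves without an interface, a stability theory in $L^\infty$ has been developed by Hilder, de Rijk and Schneider \cite{HRS23}, de Rijk \cite{dR24}, and Alexopoulos and de Rijk \cite{AdR25}. Section \ref{sec:far} borrows two ideas from \cite{dR24,AdR25}: the critical nonlinear term is removed by a Cole-Hopf transform, and some decay is traded for smallness when the phase is large. Those papers treat nonzero wave numbers and symmetric diffusion matrices, and they give norm estimates. We need pointwise estimates, which we derive from Green's function bounds in the spirit of \cite{BNSZ14}. Far-field/core decompositions are central in \cite{AS} and in the recent work \cite{ACdR26} on pushed pattern-forming fronts. There the transport is directed away from the interface, and nonlocalized perturbations are left for future work. Finally, de Rijk and van Winden \cite{dRvW26} study nonlocalized perturbations of planar fronts in two or more dimensions. They also find that convergence to a fixed translate can fail, in their case through transverse modulations. We know of no earlier stability result for the waves \eqref{MW} under general bounded perturbations.

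The paper is organized as follows. Section \ref{sec:main} contains the assumptions and results. Section \ref{sec:lin} provides the linear estimates. An important point is that the adjoint null function, used in \cite{BD25} only as a bounded function, decays exponentially. In Section \ref{sec:far} we solve \eqref{Evo} near the homogeneous oscillation. In Section \ref{sec:dec} we divide the perturbed front by this far-field solution. The quotient feels the far field only through its modulus and logarithmic derivative, and the linear part of the force on the front position is a total time derivative. Section \ref{sec:nl} proves stability and Section \ref{sec:sharp} proves optimality. Two technical lemmas are proved in the appendices.

\section{Assumptions and main results}\label{sec:main}

After replacing $U$ by $U/V_\infty$ and rescaling the argument of $G$, we have $V_\infty=1$. Put
\[
H(s)=i\omega+G(s),\qquad F(V)=H(|V|^2)V,\qquad \sigma=\sigma_1+i\sigma_2=2G'(1),\qquad \alpha=\alpha_1+i\alpha_2 .
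\]
The substitution $U(x,t)=e^{-i\omega t}V(x-ct,t)$ turns \eqref{Evo} into
\begin{equation}\label{comov}
V_t=\alpha V_{xx}+cV_x+F(V),\qquad V(0)=V_0,
\end{equation}
with steady state $\Vs$. We identify $\C$ with $\R^2$ and write $(u,v)=\int_\R\Re(\bar uv)\,dx$. The linearization
\[
Lv=\alpha v_{xx}+cv_x+DF(\Vs)v,\qquad DF(\Vs)v=H(|\Vs|^2)v+2H'(|\Vs|^2)\Re(\overline{\Vs}v)\Vs,
\]
is real-linear, and spectral statements refer to its complexification.

\begin{assumption}\label{A1}
$\alpha_1>0$, $G\in C^3(\R,\C)$, and $\Re G(0)<0$.
\end{assumption}
\begin{assumption}\label{A2}
Equation \eqref{Evo} has a solution \eqref{MW} with $\Vs\in C^2_b$ and $c>0$, and $\sigma_1<0$.
\end{assumption}
\begin{assumption}\label{A3}
$\alpha_1\sigma_1+\alpha_2\sigma_2<0$.
\end{assumption}
\begin{assumption}\label{A4}
The operator $L$ on $L^2(\R)$ with domain $H^2(\R)$ has no eigenvalue $s\ne0$ with $\Re s\ge0$, and $\dim\ker(L)=\dim\ker(L^2)=1$.
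\end{assumption}

These follow from Assumptions 1--4 of \cite{BD25}; for the last one, use that $s-L$ is Fredholm of index $0$ if $\Re s\ge0$, $s\neq0$ \cite[Theorem 3.2]{BD25}. They are in force throughout. By \cite[Lemma 2.1 and Theorem 2.2]{BD22}, Assumptions \ref{A1} and \ref{A2} imply $H(1)=0$ and, for some $\mu_\star>0$,
\begin{equation}\label{profile}
|\Vs(x)-\mathbf 1_{\{x\ge0\}}|+|\Vs'(x)|+|\Vs''(x)|+|\Vs'''(x)|\le Ce^{-\mu_\star|x|}.
\end{equation}
In particular $\ker L$ is spanned by $\Vs'$.

Let $C^j_\ub$ be the space of functions whose derivatives up to order $j$ are bounded and uniformly continuous. With $\eta(x)=(1+x^2)^{1/2}$ and $x_\pm=\max(\pm x,0)$ we set
\[
\|v\|_{L^p_k}=\|\eta^kv\|_{L^p},\qquad \|v\|_{W^{j,p}_k}=\sum_{l\le j}\|\partial_x^lv\|_{L^p_k},\qquad \|v\|_{L^p_{k,m}}=\|(1+x_+)^mv\|_{L^p_k},
\]
and $H^1_k=W^{1,2}_k$. Note that $L^p_{k+m}\subset L^p_{k,m}$. We consider initial data
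\begin{equation}\label{data}
V_0=e^{i\phi_0}\Vs+u_0,\qquad \|\phi_0\|_\infty\le M,\qquad \|\phi_0'\|_\infty+\|u_0\|_\infty\le\varepsilon_0,
\end{equation}
with $\phi_0\in W^{1,\infty}(\R,\R)$ and $u_0\in C_\ub$, and we abbreviate $g_0=|\phi_0|+|u_0|$.

\begin{theorem}[Orbital stability]\label{thm:orbital}
Let Assumptions \ref{A1}--\ref{A4} hold and let $M>0$. There are $\varepsilon_0,K>0$ such that for all data \eqref{data} the problem \eqref{comov} has a unique global solution $V\in C([0,\infty),C_\ub)$, which is classical for $t>0$. There are real-valued functions $\tau\in C^1([1,\infty))$ and $\phi\in C([1,\infty),C^1_\ub)$ such that for $t\ge1$
\begin{gather}
\|V(t)-e^{i\phi(t)}\Vs(\cdot-\tau(t))\|_{W^{1,\infty}}+\|\phi_x(t)\|_\infty+|\tau'(t)|\le K\|g_0\|_\infty\,t^{-\frac12},\label{orb1}\\
\|\phi(t)\|_\infty\le K\|g_0\|_\infty,\qquad |\tau(t)|\le K\|g_0\|_\infty\big(1+\|g_0\|_\infty\log t\big).\label{orb2}
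\end{gather}
Moreover, $\inf_{y\in\R}\|V(t)-\Vs(\cdot-y)\|_\infty\le K\|g_0\|_\infty$ for all $t\ge0$.
\end{theorem}

\begin{theorem}[Asymptotic phase and rates]\label{thm:rates}
In the setting of Theorem \ref{thm:orbital}, with the same $\varepsilon_0$, let
\begin{equation}\label{param}
1\le p\le q\le\infty,\qquad k,m\ge0,\qquad a:=k+m+\tfrac1{2p}>0 .
\end{equation}
There is $K=K(M,p,q,k,m)$ with the following property. If $N_0:=\|g_0\|_{L^p_{k,m}}<\infty$, then $\tau_\infty=\lim_{t\to\infty}\tau(t)$ exists, $|\tau_\infty|\le KN_0$, and for $t\ge1$
\begin{equation}\label{rates}
\|V(t)-\Vs(\cdot-\tau_\infty)\|_{W^{1,q}_k}\le KN_0\,t^{-m-\frac12(\frac1p-\frac1q)},\qquad |\tau(t)-\tau_\infty|\le KN_0\,t^{-a}.
\end{equation}
\end{theorem}

The norm $N_0$ need not be small, and \eqref{param} excludes only $(p,k,m)=(\infty,0,0)$. In the spaces of \cite{BD25} we obtain the following statement.

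\begin{corollary}\label{cor}
There is $\varepsilon_0>0$ such that for all $k,m\ge0$ and all $u_0\in H^1_{k+m}$ with $\|u_0\|_\infty\le\varepsilon_0$, the solution with $V_0=\Vs+u_0$ satisfies
\[
\|V(t)-\Vs(\cdot-\tau_\infty)\|_{H^1_k}\le K(k,m)\,(1+t)^{-m}\|u_0\|_{H^1_{k+m}},\qquad t\ge0 .
\]
\end{corollary}

\begin{theorem}[Optimality]\label{thm:sharp}
Consider data $V_0=\Vs+u_0$.
\begin{itemize}
\item[(i)] Let Assumptions \ref{A1}--\ref{A4} and \eqref{param} hold, and let $0<\varsigma(t)\to0$ as $t\to\infty$. There are $u_0$, arbitrarily small in $W^{2,p}_{k+m}\cap L^\infty$, such that
\[
\limsup_{t\to\infty}\ \varsigma(t)^{-1}\,t^{m+\frac12(\frac1p-\frac1q)}\,\|V(t)-\Vs(\cdot-\tau_\infty)\|_{L^q_k}=\infty .
\]
\item[(ii)] For any $\omega\in\R$, Assumptions \ref{A1}--\ref{A4} hold for
\begin{equation}\label{example}
\alpha=c=1,\qquad G(s)=-2-i\omega+5s-3s^2,\qquad \Vs(x)=(1+e^{-2x})^{-\frac12}.
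\end{equation}
In this example there is $c_0>0$ such that for every small $\epsilon>0$ some $u_0\in C^2_\ub$ with $\|u_0\|_\infty\le\epsilon$ leads to $\tau(t)\ge c_0\epsilon^2\log t$ for large $t$. Another such $u_0$, which tends to $0$ as $|x|\to\infty$, leads to $\tau(t)\ge c_0\epsilon^2\log\log t$ for large $t$.
\end{itemize}
\end{theorem}

Thus decay of the perturbation at infinity, without a rate, does not guarantee an asymptotic phase. Unbounded phases $\phi_0$, such as changes of the wave number, are not covered by our results.

\section{Spectral analysis and semigroup estimates}\label{sec:lin}

\subsection{The linearization at the homogeneous oscillation}

Let $b=\sigma_2/\sigma_1$. We introduce real coordinates $(\rho,\theta)$ on $\C$ by
\begin{equation}\label{coord}
\zeta=(1+ib)\rho+i\theta,\qquad\text{that is,}\qquad \rho=\Re\zeta,\quad\theta=\Im\big((1-ib)\zeta\big).
\end{equation}
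In these coordinates $DF(1)\zeta=\sigma\Re\zeta$ has the matrix $D=\operatorname{diag}(\sigma_1,0)$. Multiplication by $\alpha$ has a matrix $B$ which is diagonalizable over $\C$ with eigenvalues $\alpha,\bar\alpha$. By Assumptions \ref{A2} and \ref{A3},
\[
d:=B_{22}=\alpha_1+b\alpha_2>0 .
\]
Let $\Pi=\operatorname{diag}(0,1)$ and $\Gamma^d_t(x)=(4\pi dt)^{-1/2}e^{-x^2/(4dt)}$.

\begin{lemma}\label{lem:green}
The semigroup generated by $B\partial_x^2+D$ has the convolution kernel $\Gamma^d_t\Pi+\cR_t$, where for every sufficiently large $d_0$
\begin{equation}\label{green}
|\partial_x^j\cR_t(x)|\le Ct^{-\frac j2}(1+t)^{-1}\Gamma^{d_0}_t(x),\qquad j=0,1,\quad t>0 .
\end{equation}
The eigenvalues of $\Lambda(\nu)=D-\nu^2B$ have real part at most $d_0(\Im\nu)^2$ for $\nu\in\C$, and negative real part for $\nu\in\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have $\operatorname{tr}\Lambda=\sigma_1-2\alpha_1\nu^2$ and $\det\Lambda=-\sigma_1d\nu^2+|\alpha|^2\nu^4$, which gives the last claim. We show that for some $\gamma_1,\gamma_2>0$ and all $\nu=\xi+i\lambda\in\C$
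\begin{equation}\label{symbol}
|e^{t\Lambda(\nu)}-e^{-d\nu^2t}\Pi|\le C(1+t)^{-1}e^{(-\gamma_1\xi^2+\gamma_2\lambda^2)t}.
\end{equation}
For $|\nu|\le r_0$ with $r_0$ small, one eigenvalue of $\Lambda(\nu)$ is $-d\nu^2+O(|\nu|^4)$ with projector $\Pi+O(|\nu|^2)$, and the other is close to $\sigma_1$. The left side of \eqref{symbol} is therefore at most
\[
C(|\nu|^2+t|\nu|^4)\,e^{(-d\Re\nu^2+\frac d4|\nu|^2)t}+Ce^{\sigma_1t/2}.
\]
Since $(1+t)(|\nu|^2+t|\nu|^4)\le Ce^{d|\nu|^2t/4}$, this proves \eqref{symbol} for such $\nu$.

For $|\nu|\ge r_0$ it suffices to bound $|e^{t\Lambda}|$ by $Ce^{(-\gamma\xi^2+\gamma'\lambda^2)t}$ for some $\gamma,\gamma'>0$. Indeed, $e^{-d\nu^2t}$ has such a bound, and we can then split off a factor $e^{-\gamma|\nu|^2t/2}\le C(1+t)^{-1}$. Treating $D$ as a bounded perturbation of $-\nu^2B$ gives
\[
|e^{t\Lambda(\nu)}|\le Ce^{(C-\frac{\alpha_1}2\xi^2+C\lambda^2)t}.
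\]
This settles the case $|\xi|\ge R_0$ for large $R_0$, and the case $|\lambda|\ge\lambda_0$ for any fixed $\lambda_0>0$. The remaining $\nu$ form a compact set on which, for small $\lambda_0$, the spectrum of $\Lambda(\nu)$ lies in the open left half-plane. Thus \eqref{symbol} holds.

The eigenvalue bound follows for $d_0\ge\max(d,\gamma_2)$. To obtain \eqref{green}, shift the contour in the Fourier inversion formula to $\Im\nu=\lambda=x/(2\gamma_2t)$. This yields
\[
|\partial_x^j\cR_t(x)|\le C(1+t)^{-1}t^{-\frac12}\big(t^{-\frac12}+|\lambda|\big)^je^{-x^2/(4\gamma_2t)},
\]
and hence \eqref{green} for $d_0>\gamma_2$.
\end{proof}

We fix $d_0>d$ as in the lemma and write $\Gamma_t=\Gamma_t^{d_0}$. Then $|\partial_x^j\Gamma^d_t|\le Ct^{-j/2}\Gamma_t$. We take $d_0$ so large that the kernel of $e^{t(\alpha\partial_x^2+c\partial_x)}$ obeys the same bounds for $t\le1$. The identity $\Gamma_t*\Gamma_s=\Gamma_{t+s}$ will be used repeatedly.

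\subsection{The linearization at the front}

Let $A$ be the matrix of multiplication by $\alpha$ in Cartesian coordinates. The equation $Lv=0$ is the first order system for $(v,v')$ with matrix
\[
\cM(x)=\begin{pmatrix}0&I\\-A^{-1}DF(\Vs(x))&-cA^{-1}\end{pmatrix}=\cM_\pm+O(e^{-\mu_\star|x|}),\qquad x\to\pm\infty .
\]
The matrix $\cM_-$ is hyperbolic because $\Re H(0)<0$. The eigenvalues of $\cM_+$ are the zeros of $\det(\lambda^2B+c\lambda I+D)=c\sigma_1\lambda+O(\lambda^2)$. So $0$ is an algebraically simple eigenvalue, and by Lemma \ref{lem:green} it is the only one on the imaginary axis. We fix $\mu>0$ such that $d_0\mu<c$, $5\mu\le\mu_\star$, and all nonzero eigenvalues of $\cM_\pm$ satisfy $|\Re\lambda|>4\mu$. With $w_\mu(x)=1+e^{\mu x}$ we define
\[
X=\{v:w_\mu v\in C_\ub\},\qquad \|v\|_X=\|w_\mu v\|_\infty,\qquad X^1=\{v\in X:v_x\in X\}.
\]

\begin{proposition}\label{prop:L}
The formal adjoint equation $L^*\psi=0$ has a unique bounded solution with $(\psi,\Vs')=1$. It satisfies
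\begin{equation}\label{psi}
|\psi(x)|+|\psi'(x)|+|\psi''(x)|\le Ce^{-4\mu|x|},
\end{equation}
so that $(\psi,Lv)=0$ for all $v\in C^2_b$. Let $Pv=(\psi,v)\Vs'$. Then $L-P$ generates an analytic semigroup on $X$, and for some $\beta>0$
\begin{equation}\label{semi}
\|e^{t(L-P)}v\|_{X^1}\le Ce^{-2\beta t}\min\big(\|v\|_{X^1},\,t^{-\frac12}\|v\|_X\big),\qquad t>0.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The spectral gap.}
We use the following facts from the theory of exponential dichotomies \cite{Cop78}, \cite[Lemma 4.2]{Pal84}. A first order operator $\partial_x-\mathcal A(x)$ with continuous coefficients and hyperbolic limits at $\pm\infty$ is Fredholm from $C^1_b$ to $C_b$. Its range is the annihilator of the bounded solutions of the adjoint equation. Bounded solutions with zero or exponentially decaying right side decay exponentially. These facts carry over to the associated second order operators from $C^2_\ub$ to $C_\ub$.

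The operator $L_\mu=w_\mu Lw_\mu^{-1}$ is a lower order perturbation of $A\partial_x^2$, hence sectorial on $C_\ub$. Its limiting symbol at $-\infty$ has eigenvalues with real part at most $\Re H(0)<0$. Its limiting symbol at $+\infty$ is similar to $\Lambda(\xi+i\mu)+(ic\xi-c\mu)I$, whose eigenvalues have real part at most $d_0\mu^2-c\mu<0$. So the facts above apply to $s-L_\mu$ in a half-plane $\Re s>-\beta_0$ with $\beta_0>0$. The index is zero there, since large $s$ lie in the resolvent set. Hence the spectrum in this half-plane consists of isolated eigenvalues of finite algebraic multiplicity.

The eigenfunctions and generalized eigenfunctions decay exponentially. Divided by $w_\mu$, they are eigenfunctions and generalized eigenfunctions of $L$ in $L^2(\R)$. By Assumption \ref{A4}, the only eigenvalue with $\Re s\ge0$ is $s=0$, and it is algebraically simple. Thus the bounded adjoint solutions for $L_\mu$ form a one-dimensional space. It is spanned by a function $\psi/w_\mu$ with $L^*\psi=0$ and $(\psi,\Vs')=1$, and $P$ is the Riesz projector of $L$ in $X$. The spectrum of $L-P$ lies strictly to the left of the imaginary axis. Together with the usual short-time smoothing this gives \eqref{semi}; see \cite[Chapters 2, 3]{Lun95}.

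\textbf{Step 2: Decay of $\psi$.}
The function $\Psi=(c\psi-A^\top\psi',A^\top\psi)$ solves $\Psi'=-\cM^\top\Psi$ and is $O(w_\mu)$. Hence $\Psi'=-\cM_\pm^\top\Psi+O(e^{-4\mu|x|})$ on $\R_\pm$. Apply variation of constants in the stable, center and unstable subspaces. By the choice of $\mu$,
\[
\Psi(x)=O(e^{4\mu x})\quad(x\le0),\qquad \Psi(x)=\Psi_\infty+O(e^{-4\mu x})\quad(x\ge0),\qquad \cM_+^\top\Psi_\infty=0 .
\]
Gauge invariance gives $L(i\Vs)=0$. Therefore the scalar product $\Psi\cdot(i\Vs,i\Vs')$ in $\R^4$ is independent of $x$, and it vanishes at $-\infty$. Letting $x\to+\infty$, we see that $\Psi_\infty$ is orthogonal to $(i,0)$, which spans $\ker\cM_+$. Left and right eigenvectors of an algebraically simple eigenvalue are never orthogonal. So $\Psi_\infty=0$, and \eqref{psi} follows.
\end{proof}

\section{Pointwise estimates for the far field}\label{sec:far}

Let $h(\rho)=H(e^{2\rho})=\sigma\rho+O(\rho^2)$. The function $e^{\zeta(x+ct,t)}$ solves the differential equation in \eqref{comov} if
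\begin{equation}\label{far}
\zeta_t=\alpha(\zeta_{xx}+\zeta_x^2)+h(\Re\zeta),\qquad \zeta(0)=\zeta_0 .
\end{equation}
The nonlinearity is locally Lipschitz from $C^2_\ub$ to $C^1_\ub$. So \eqref{far} has a unique solution in $C([0,T),C^2_\ub)\cap C^1([0,T),C_\ub)$, which continues as long as it stays bounded in $C^2_\ub$. We use the coordinates \eqref{coord} and put
\[
E(t)=\|\rho(t)\|_\infty+\|\zeta_x(t)\|_{C^1},\qquad \kappa=\frac{b\alpha_1-\alpha_2}d,\qquad \Theta(\theta)=\int_0^\theta e^{\kappa s}\,ds .
\]

\begin{proposition}\label{prop:far}
For every $M>0$ there are $C_M,\delta_M>0$ such that for each $\delta\in(0,\delta_M]$ there is $\varepsilon_1>0$ with the following property. If $\zeta_0\in C^2_\ub$, $\|\zeta_0\|_\infty\le M$ and $E(0)\le\varepsilon_1$, then the solution of \eqref{far} is global and $E(t)\le\delta$. With $Z(t)=\Gamma_t*(|\zeta_0|+|\zeta_0'|)$ we have, pointwise on $\R\times[0,\infty)$,
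\begin{gather}
|\zeta|+(1+t)^{\frac12}|\zeta_x|+(1+t)^{\frac34}(|\rho|+|\rho_x|)\le C_MZ,\label{far1}\\
\big|\Theta(\theta)-\Gamma^d_t*\Theta(\theta(0))\big|\le C_M\big(\delta+(1+t)^{-1}\big)Z.\label{far2}
\end{gather}
\end{proposition}

\begin{proof}
Let $M_1=(1+|b|)M\ge\|\theta(0)\|_\infty$ and $\varepsilon_1<\delta\le1$. Let $[0,T)$ be the largest interval on which the solution exists and
\begin{equation}\label{boot}
E(t)\le\delta(1+t)^{-\frac13},\qquad\|\theta(t)\|_\infty\le M_1+1 .
\end{equation}
We work on $[0,T)$. Constants may depend on $M$, but not on $\delta$ or $T$.

\textbf{Step 1: The Cole-Hopf transform.}
Equation \eqref{far} reads $\partial_t(\rho,\theta)^\top=(B\partial_x^2+D)(\rho,\theta)^\top+(n_1,n_2)^\top$, where $n_1,n_2$ are the coordinates of $\alpha\zeta_x^2+h(\rho)-\sigma\rho$. Since $\zeta_x^2=-\theta_x^2+O(|\rho_x||\zeta_x|)$,
\[
n_1=O(|\zeta_x|^2+\rho^2),\qquad n_2=d\kappa\,\theta_x^2+O(|\rho_x||\zeta_x|+\rho^2).
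\]
Set $y_1=e^{\kappa\theta}\rho$ and $y_2=\Theta(\theta)$. Then
\[
y_{1,xx}=e^{\kappa\theta}(\rho_{xx}+S),\qquad y_{2,xx}=e^{\kappa\theta}(\theta_{xx}+\kappa\theta_x^2),\qquad S=2\kappa\theta_x\rho_x+\kappa\rho(\theta_{xx}+\kappa\theta_x^2).
\]
Hence $y=(y_1,y_2)^\top$ solves $y_t=By_{xx}+Dy+(r_1,r_2)^\top$ with
\[
r_1=e^{\kappa\theta}\big(n_1+\kappa\rho\theta_t-B_{11}S-B_{12}\kappa\theta_x^2\big),\qquad
r_2=e^{\kappa\theta}\big(n_2-d\kappa\theta_x^2-B_{21}S\big).
\]
By \eqref{boot}, the quantities $|\rho|+|\rho_x|$, $|\theta|$, $|\theta_x|$ are comparable to $|y_1|+|y_{1,x}|$, $|y_2|$, $|y_{2,x}|$, respectively. Since $|\zeta_t|\le CE$ by \eqref{far}, we obtain
\begin{equation}\label{r12}
|r_1|\le CE\,(|y_1|+|y_{1,x}|+|y_{2,x}|),\qquad |r_2|\le CE\,(|y_1|+|y_{1,x}|).
\end{equation}

\textbf{Step 2: Pointwise bounds.}
For $\iota>0$ and $T'<T$ consider the finite number
\[
Q=\sup_{x\in\R,\,t\le T'}\frac{(1+t)^{\frac34}(|y_1|+|y_{1,x}|)+(1+t)^{\frac12}|y_{2,x}|}{Z+\iota}.
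\]
By \eqref{boot} and \eqref{r12}, for $s\le T'$,
\[
|r_1(s)|\le C\delta Q(1+s)^{-\frac56}(Z(s)+\iota),\qquad |r_2(s)|\le C\delta Q(1+s)^{-\frac{13}{12}}(Z(s)+\iota).
\]
We insert this into Duhamel's formula
\[
y(t)=(\Gamma^d_t\Pi+\cR_t)*y(0)+\int_0^t(\Gamma^d_{t-s}\Pi+\cR_{t-s})*r(s)\,ds
\]
and use Lemma \ref{lem:green} together with $\Gamma_{t-s}*(Z(s)+\iota)=Z(t)+\iota$. The linear terms satisfy
\[
|\cR_t*\partial_x^jy(0)|\le C(1+t)^{-1}Z\quad(j=0,1),\qquad |\partial_x(\Gamma^d_t*y_2(0))|\le C(1+t)^{-\frac12}Z .
\]
For the integral terms we use that $(1+s)^{-13/12}$ is integrable and that
\[
\int_0^t\frac{1+(t-s)^{-\frac12}}{(1+t-s)(1+s)^{\frac56}}\,ds\le\frac{C\log(2+t)}{(1+t)^{\frac56}}\le\frac C{(1+t)^{\frac34}},\qquad
\int_0^t\frac{(t-s)^{-\frac12}}{(1+s)^{\frac{13}{12}}}\,ds\le\frac C{(1+t)^{\frac12}} .
\]
The kernel $\Gamma^d\Pi$ acts only on $r_2$ and contributes only to $y_2$. So we find $Q\le C+C\delta Q$ and
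\[
|y_2-\Gamma^d_t*y_2(0)|\le C\big((1+t)^{-1}+\delta Q\big)(Z+\iota).
\]
For small $\delta_M$ this gives $Q\le C$. Letting $\iota\to0$ and $T'\to T$ proves \eqref{far1} and \eqref{far2} on $[0,T)$.

\textbf{Step 3: Global existence.}
The derivative $v=\zeta_x$ is a mild solution of the linear equation $v_t=\alpha v_{xx}+2\alpha\zeta_xv_x+h'(\rho)\Re v$, whose coefficients are bounded. Gronwall's lemma with kernel $(t-s)^{-1/2}$ gives
\[
\|\zeta_x(t)\|_{C^1}\le Ce^{Ct}\|\zeta_0'\|_{C^1},\qquad \|\zeta_x(t)\|_{C^1}\le C\|\zeta_x(t-1)\|_\infty\quad(t\ge1).
\]
Combine the first bound with $|\zeta_t|\le CE$, and the second with \eqref{far1} and $Z\le C$. This yields
\begin{equation}\label{Ebounds}
E(t)+\|\zeta(t)-\zeta_0\|_\infty\le Ce^{Ct}\varepsilon_1,\qquad E(t)\le C(1+t)^{-\frac12}\quad(t\ge1).
\end{equation}
The function $\Gamma^d_t*\Theta(\theta(0))$ takes values in the interval $\Theta([-M_1,M_1])$. By \eqref{far2} and the second bound in \eqref{Ebounds}, after decreasing $\delta_M$, there is $T_1=T_1(M,\delta)$ such that
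\[
E(t)\le\tfrac\delta2(1+t)^{-\frac13},\qquad\|\theta(t)\|_\infty\le M_1+\tfrac12
\]
for all $t\in[0,T)$ with $t\ge T_1$. By the first bound in \eqref{Ebounds}, the same holds for $t\le T_1$ if $\varepsilon_1$ is small. This improves \eqref{boot}, so $T=\infty$.
\end{proof}

\section{Decomposition of the dynamics}\label{sec:dec}

We first treat regular data
\begin{equation}\label{regdata}
V_0=e^{i\phi_1}(\Vs+u_1),\qquad\|\phi_1\|_\infty\le M,\qquad\|\phi_1'\|_{C^1}+\|u_1\|_{C^2}\le\varepsilon_2,
\end{equation}
with $\phi_1,u_1\in C^2_\ub$ and $\phi_1$ real. Put $g_1=|\phi_1|+|\phi_1'|+|u_1|+|u_1'|$. Given a small $\delta>0$, we choose $\varepsilon_2\le\delta$ so small that Proposition \ref{prop:far}, with $M+1$ in place of $M$, applies to
\[
\zeta_0=i\phi_1+\log(1+u_1).
\]
Then $Z(t)\le C\,\Gamma_t*g_1$. The product $V(x,t)=e^{\zeta(x+ct,t)}Y(x,t)$ solves \eqref{comov} if and only if
\begin{equation}\label{Y}
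Y_t=\alpha Y_{xx}+cY_x+F(Y)+2\alpha\zeta_xY_x+R(\rho,Y),\qquad Y(0)=\Vs+\frac{u_1(1-\Vs)}{1+u_1}.
\end{equation}
Here $\zeta_x$ and $\rho$ are evaluated at $(x+ct,t)$, and
\[
R(\rho,Y)=\big[H(e^{2\rho}|Y|^2)-H(e^{2\rho})-H(|Y|^2)\big]Y .
\]
The function $R$ is of class $C^3$, and $H(1)=0$ gives
\begin{equation}\label{Rzero}
R(0,Y)=R(\rho,0)=R(\rho,1)=0 .
\end{equation}
Consequently \eqref{Y} is a semilinear equation for $Y-\Vs$ whose nonlinearity is locally Lipschitz from $X^1$ to $X$ and locally H\"older continuous in $t$. It has a maximal solution in $\Vs+C([0,T),X^1)$, classical for $t>0$, which continues as long as its $X^1$-norm stays bounded \cite[Section 7.1]{Lun95}.

We define the shift by a relaxation equation, a device used for stochastic fronts in \cite{KS14}:
\[
\tau'=-\big(\psi,Y(\cdot+\tau,t)-\Vs\big),\qquad\tau(0)=0 .
\]
On compact time intervals the right side is bounded and Lipschitz in $\tau$, so $\tau$ exists on $[0,T)$. Set
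\[
z(x,t)=Y(x+\tau(t),t)-\Vs(x),\qquad\tilde\zeta(x,t)=\zeta(x+ct+\tau(t),t),
\]
and define $\tilde\rho,\tilde\theta,\tilde Z$ in the same way. Then
\begin{equation}\label{decomp}
V(x+\tau(t),t)=e^{\tilde\zeta(x,t)}\big(\Vs(x)+z(x,t)\big),
\end{equation}
and \eqref{Y} becomes
\begin{equation}\label{z}
z_t=(L-P)z+\cF+\cN,\qquad\tau'=-(\psi,z),
\end{equation}
with a linear forcing term and a nonlinear remainder
\begin{align*}
\cF&=2\alpha\tilde\zeta_x\Vs'+\tilde\rho\,\partial_\rho R(0,\Vs),\\
\cN&=(\tau'+2\alpha\tilde\zeta_x)z_x+\big[F(\Vs+z)-F(\Vs)-DF(\Vs)z\big]+\big[R(\tilde\rho,\Vs+z)-\tilde\rho\,\partial_\rho R(0,\Vs)\big].
\end{align*}
We measure the influence of the far field by
\[
\chi=|\tilde\rho|+|\tilde\zeta_x|\le\delta,\qquad\chi_\star(t)=\sup_xe^{-\mu|x|}\chi(x,t).
\]

\begin{lemma}\label{lem:rem}
As long as $\|z\|_{X^1}\le1$, we have pointwise
\begin{equation}\label{FN}
|\cF|\le Ce^{-\mu_\star|x|}\chi,\qquad|\cN|\le C(\|z\|_{X^1}+\chi)(|z|+|z_x|)+Ce^{-\mu_\star|x|}\chi^2 .
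\end{equation}
Moreover, the corrected shift $J=\tau-(\psi,z+\tilde\zeta\Vs)$ satisfies
\begin{equation}\label{J}
J'=-(\psi,\cN+\cQ),\qquad\cQ=\big(\tau'\tilde\zeta_x+\alpha\tilde\zeta_x^2+h(\tilde\rho)-\sigma\tilde\rho\big)\Vs,
\end{equation}
and $|J'|\le C(\|z\|_{X^1}+\chi_\star)^2$.
\end{lemma}

\begin{proof}
By \eqref{Rzero} and \eqref{profile}, for $|\rho|,|z|\le1$ and $j\le2$,
\[
|R(\rho,\Vs+z)-R(\rho,\Vs)|\le C|\rho||z|,\qquad|\partial_\rho^jR(\rho,\Vs)|\le C\min(|\Vs|,|\Vs-1|)\le Ce^{-\mu_\star|x|}.
\]
With $|\tau'|\le C\|z\|_X$, Taylor's formula gives \eqref{FN}.

Next, $\partial_\rho R(0,\Vs)=[2|\Vs|^2H'(|\Vs|^2)-\sigma]\Vs$. Using the stationary equation for $\Vs$ we compute
\[
L(\tilde\zeta\Vs)=(\alpha\tilde\zeta_{xx}+c\tilde\zeta_x+\sigma\tilde\rho)\Vs+\cF .
\]
Hence \eqref{far} gives $\tilde\zeta_t\Vs=L(\tilde\zeta\Vs)-\cF+\cQ$. Add this to \eqref{z} and note that $-Pz=\tau'\Vs'$. The term $\cF$ cancels:
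\[
\partial_t(z+\tilde\zeta\Vs)=L(z+\tilde\zeta\Vs)+\tau'\Vs'+\cN+\cQ .
\]
Although $\tilde\zeta\Vs$ is only bounded, Proposition \ref{prop:L} allows us to pair with $\psi$. This proves \eqref{J}. The bound on $J'$ follows from \eqref{psi}, \eqref{FN} and $\chi\le e^{\mu|x|}\chi_\star$.
\end{proof}

\section{Nonlinear stability}\label{sec:nl}

The front moves through the far field with positive speed. The next lemma, proved in Appendix \ref{appA}, converts this motion into decay.

\begin{lemma}\label{lem:transport}
Let $1\le p\le q\le\infty$ and $k,m\ge0$. There is $C>0$ such that for all $t>0$, $x_0\ge ct/2$ and $g\ge0$
\[
\big\|(1+|x|+t)^ke^{-\mu x_-}(\Gamma_t*g)(x+x_0)\big\|_{L^q(dx)}\le Ct^{-\frac12(\frac1p-\frac1q)}(1+t)^{-m}\big\|(1+x_+)^{k+m}g\big\|_{L^p}.
\]
\end{lemma}

We now prove the main estimates for regular data.

\begin{theorem}\label{thm:reg}
Let $M>0$. For every sufficiently small $\delta>0$ there is $\varepsilon_2>0$ such that for all data \eqref{regdata} the solution of \eqref{z} is global, $|\tau'|\le c/2$, and the following holds for $t\ge0$.
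\begin{itemize}
\item[(i)] With $C=C(M)$,
\[
\|z(t)\|_{X^1}+|\tau'(t)|\le C\|g_1\|_\infty(1+t)^{-\frac12},\qquad|\tau(t)|\le C\|g_1\|_\infty\big(1+\|g_1\|_\infty\log(1+t)\big).
\]
\item[(ii)] If \eqref{param} holds and $N_1=\|g_1\|_{L^p_{k,m}}+\|g_1\|_{L^\infty_{k,m}}<\infty$, then $\tau$ has a limit $\tau_\infty$, and with $C=C(M,p,q,k,m)$
\[
|\tau(t)-\tau_\infty|\le CN_1(1+t)^{-a},\qquad\|V(t)-\Vs(\cdot-\tau_\infty)\|_{W^{1,q}_k}\le CN_1(1+t)^{-m-\frac12(\frac1p-\frac1q)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: Global existence.}
By \eqref{Y} we have $\|z(0)\|_{X^1}\le C\|u_1\|_{C^1}$ and $|z(0)|+|z_x(0)|\le Cg_1$. Let $\delta\le\delta_1\le1$. As long as $\|z\|_{X^1}\le\delta_1$, \eqref{FN} gives $\|\cF+\cN\|_X\le C\chi_\star+C\delta_1\|z\|_{X^1}$. By \eqref{semi} and Duhamel's formula, $S(t)=\sup_{s\le t}e^{\beta s}\|z(s)\|_{X^1}$ satisfies
\[
S(t)\le C\|z(0)\|_{X^1}+C\sup_{s\le t}e^{\beta s}\chi_\star(s)+C\delta_1S(t).
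\]
Fix $\delta_1$ with $C\delta_1\le\frac12$. Then
\begin{equation}\label{iss}
\|z(t)\|_{X^1}\le Ce^{-\beta t}\|z(0)\|_{X^1}+C\sup_{s\le t}e^{-\beta(t-s)}\chi_\star(s)\le C\delta .
\end{equation}
For small $\delta$ the right side is less than $\delta_1/2$. So the solution is global, \eqref{iss} holds for all $t$, and $|\tau'|\le C\delta\le c/2$.

\textbf{Step 2: Decay near the interface.}
In case (i) let $\ell(t)=\|g_1\|_\infty$. In case (ii) let
\[
\ell(t)=\min\big(\|g_1\|_\infty,\,v(t)\big),\qquad v(t)=N_1(1+t)^{-a}.
\]
In both cases $\ell(0)=\|g_1\|_\infty\le C$, and $\tilde Z\le C\|g_1\|_\infty$. In case (ii) we apply Lemma \ref{lem:transport} with $x_0=ct+\tau(t)\ge ct/2$, replacing $p$ by $q$ when $t\le1$. This gives
\begin{equation}\label{Zw}
\big\|(1+|x|+t)^ke^{-\mu x_-}\tilde Z(t)\big\|_{L^q}\le CN_1(1+t)^{-m-\frac12(\frac1p-\frac1q)}.
\end{equation}
The same argument with $(q,k,m)$ replaced by $(\infty,0,k+m)$ gives $e^{-\mu|x|}\tilde Z\le Cv(t)$. Thus $e^{-\mu|x|}\tilde Z\le C\ell(t)$ in both cases. By \eqref{far1} and \eqref{iss},
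\begin{equation}\label{zdecay}
\|z(t)\|_{X^1}+\chi_\star(t)\le C(1+t)^{-\frac12}\ell(t).
\end{equation}
In case (ii) we used here that $\ell(s)\le(1+t-s)^a\ell(t)$ for $s\le t$.

\textbf{Step 3: The shift.}
Lemma \ref{lem:rem}, \eqref{psi}, \eqref{far1} and \eqref{zdecay} yield
\[
|\tau(t)-J(t)|\le C\ell(t),\qquad|J'(t)|\le C(1+t)^{-1}\ell(t)^2 .
\]
This proves (i). In case (ii) we have $\ell\le C\min(1,v)$, and
\[
\int_t^\infty\frac{\ell(s)^2}{1+s}\,ds\le\frac Ca\int_0^{v(t)}\min(1,r)^2\,\frac{dr}r\le C\log(1+v(t)).
\]
Hence $\tau_\infty$ exists, and $\Delta(t)=\tau(t)-\tau_\infty$ satisfies $|\Delta|\le C\log(1+v)\le Cv$. The logarithmic bound also gives, for any size of $N_1$,
\begin{equation}\label{shift}
\|\Vs-\Vs(\cdot+\Delta)\|_{W^{1,q}_k}\le C|\Delta|(1+|\Delta|)^k\le Cv(t).
\end{equation}

\textbf{Step 4: Weighted norms of $z$.}
The space $X$ has no weight at $-\infty$. To recover it we use the damping of the zero state. Write \eqref{z} as
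\[
z_t=\alpha z_{xx}+cz_x+H(0)z+\mathcal E,\qquad\mathcal E=(DF(\Vs)-H(0))z-Pz+\cF+\cN .
\]
Let $f=|z|+|z_x|$. Since $|DF(\Vs)-H(0)|\le C|\Vs|$, the bounds \eqref{profile}, \eqref{FN} and \eqref{iss} give
\[
|\mathcal E|\le C_0\delta f+C_0f_1,\qquad f_1=e^{-\mu|x|}(\|z\|_{X^1}+\chi_\star),
\]
with $C_0$ independent of $p,q,k,m$. The linear part has the kernel
\[
\Gamma^-_t(x)=e^{H(0)t}(4\pi\alpha t)^{-\frac12}e^{-(x+ct)^2/(4\alpha t)}.
\]
Put $\mathcal K_t=|\Gamma^-_t|+|\partial_x\Gamma^-_t|$ and $(\cT f)(t)=\int_0^t\mathcal K_{t-s}*f(s)\,ds$. Duhamel's formula gives
\begin{equation}\label{fineq}
f\le f_0+C_0\delta\,\cT f,\qquad f_0=|\Gamma^-_t|*f(0)+C_0\cT f_1 .
\end{equation}
Since $\Re H(0)<0$, we may decrease $\beta$ so that
\[
\int_\R e^{\beta|x|}|\Gamma^-_t|\,dx\le Ce^{-2\beta t},\qquad\int_\R e^{\beta|x|}\mathcal K_t\,dx\le Ct^{-\frac12}e^{-2\beta t}.
\]
The weight $\varpi(x)=(1+\frac\beta{k+1}|x|)^k$ is equivalent to $\eta^k$ and satisfies $\varpi(x)\le e^{\beta|x-y|}\varpi(y)$. So $\cT$ is bounded in the norm $\sup_{t\le T}e^{\beta t}\|\varpi f(t)\|_{L^q}$, uniformly in $T$, $k$ and $q$. We take $\delta$ so small that $C_0\delta\cT$ has norm at most $\frac12$.

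The case $k=0$, $q=\infty$ shows that $(C_0\delta\cT)^nf\to0$ uniformly on $\R\times[0,T]$. Iterating \eqref{fineq} therefore gives $f\le\sum_n(C_0\delta\cT)^nf_0$. We take the weighted norm of this series and use \eqref{zdecay} and $\|f(0)\|_{L^q_k}\le CN_1$. The result is
\begin{equation}\label{zw}
\|z(t)\|_{W^{1,q}_k}\le CN_1e^{-\beta t}+C\sup_{s\le t}e^{-\beta(t-s)}v(s)\le Cv(t).
\end{equation}

\textbf{Step 5: Conclusion.}
By \eqref{decomp},
\[
\big[V(t)-\Vs(\cdot-\tau_\infty)\big](\cdot+\tau(t))=(e^{\tilde\zeta}-1)\Vs+e^{\tilde\zeta}z+\big[\Vs-\Vs(\cdot+\Delta)\big].
\]
The shifted weight satisfies $\eta(x+\tau(t))\le C(1+|x|+t)\le C(1+t)\eta(x)$. The first term on the right and its derivative are bounded by $Ce^{-\mu x_-}\tilde Z$, so \eqref{Zw} applies. By \eqref{zw} and \eqref{shift}, the other two terms contribute at most $C(1+t)^kv(t)=CN_1(1+t)^{-m-\frac1{2p}}$. This proves (ii). None of the smallness conditions on $\delta$ involves $p,q,k,m$.
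\end{proof}

General data become regular after one unit of time. The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{lem:smooth}
Let $M>0$ and let $\varepsilon_0$ be small. For data \eqref{data} the solution of \eqref{comov} exists on $[0,1]$ and satisfies $\|V(t)-\Vs\|_\infty\le C\|g_0\|_\infty$ there. The function $V(1)$ has the form \eqref{regdata} with $\varepsilon_2\le C\varepsilon_0$ and $g_1\le C\,\Gamma_3*g_0$. If $\phi_0=0$ and $u_0\in H^1_k$, then also $\|V(t)-\Vs\|_{H^1_k}\le C(k)\|u_0\|_{H^1_k}$ on $[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:orbital} and \ref{thm:rates} and of Corollary \ref{cor}]
Solutions in $C_\ub$ are unique because $F$ is locally Lipschitz. Fix $\delta$ as in Theorem \ref{thm:reg}. By Lemma \ref{lem:smooth}, for small $\varepsilon_0$ that theorem applies with initial value $V(1)$. Young's inequality gives $\|g_1\|_\infty\le C\|g_0\|_\infty$. It also gives $N_1\le CN_0$, because the weight $w=\eta^k(1+x_+)^m$ satisfies $w(x)\le Cw(y)(1+|x-y|)^{k+m}$.

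Measure time from $t=1$ and put $\phi(x,t)=\Im\zeta(x+ct,t)$. By \eqref{decomp},
\[
V-e^{i\phi}\Vs(\cdot-\tau)=e^{i\phi}\big[(e^{\tilde\rho}-1)\Vs+e^{\tilde\rho}z\big](\cdot-\tau).
\]
So \eqref{orb1} and \eqref{orb2} follow from \eqref{far1} and Theorem \ref{thm:reg}(i). Together with Lemma \ref{lem:smooth} they imply the last claim of Theorem \ref{thm:orbital}. Theorem \ref{thm:rates} follows from Theorem \ref{thm:reg}(ii).

Corollary \ref{cor} for $t\ge1$ is the case $p=q=2$, $\phi_0=0$. For $t\le1$, combine the estimate at $t=1$ with $\|V(t)-V(1)\|_{H^1_k}\le C\|u_0\|_{H^1_k}$, which follows from Lemma \ref{lem:smooth}.
\end{proof}

\begin{remark}
The second rate in \eqref{new} also holds for the shift $\hat\tau$ used in \cite{BD25}, which is defined by $(\psi,V(t)-\Vs(\cdot-\hat\tau))=0$. In that setting $\hat\tau$ and $\tau_\infty$ are small, so \eqref{psi} gives $|\hat\tau(t)-\tau_\infty|\le C\|V(t)-\Vs(\cdot-\tau_\infty)\|_\infty$. Now apply \eqref{rates} with $(p,q,k,m)$ replaced by $(2,\infty,0,k+m)$.
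\end{remark}

\section{Optimality of the estimates}\label{sec:sharp}

Both constructions use $V_0=e^{i\phi_1}\Vs$ with $\phi_1$ small in $C^2_\ub$, that is, $u_0=(e^{i\phi_1}-1)\Vs$. Such data have the form \eqref{regdata} with $M=1$, $u_1=0$ and $\theta(0)=\phi_1$. So Sections \ref{sec:dec} and \ref{sec:nl} apply from $t=0$, with $\delta$ as small as we wish. We fix $\varphi\in C_c^\infty((-3,3))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-2,2]$. The constants $c_j$ below are positive and independent of $n$, $\epsilon$ and $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Choose times $t_n$ with $t_1$ large, $t_{n+1}\ge4t_n$ and $\varsigma(t_n)\le4^{-n}$. Set
\[
\phi_1(x)=\sum_{n\ge1}A_n\,\varphi\Big(\frac{x-2ct_n}{\sqrt{t_n}}\Big),\qquad A_n=\epsilon2^{-n}t_n^{-a}.
\]
The $n$-th term has norm at most $C\epsilon2^{-n}$ in $W^{2,p}_{k+m}\cap C^2_\ub$. Hence $u_0$ is $O(\epsilon)$ in this space.

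Let $I_n=\{x:|x-2ct_n|\le\sqrt{t_n}\}$. The bumps with index at least $n$ have total height at most $2A_n$, and the earlier ones have distance at least $ct_n$ from $I_n$. Also $\Theta(\phi_1)\ge e^{-|\kappa|}\phi_1\ge0$. Therefore
\[
\Gamma^d_{t_n}*\Theta(\phi_1)\ge c_1A_n,\qquad Z(t_n)\le CA_n+Ce^{-c_2t_n}\qquad\text{on }I_n .
\]
Terms that are exponentially small in $t_n$ are $o(A_n)$. For small $\delta$ and large $n$, \eqref{far1} and \eqref{far2} thus give $c_3A_n\le|\zeta(t_n)|\le CA_n$ on $I_n$.

For $x\in I_n-ct_n$ we have $x-\tau(t_n)\ge ct_n/2-\sqrt{t_n}$. So $Y(x,t_n)-1$ and $\Vs(x-\tau_\infty)-1$ are exponentially small in $t_n$, and $|V(x,t_n)-\Vs(x-\tau_\infty)|\ge c_4A_n$. It follows that
\[
\|V(t_n)-\Vs(\cdot-\tau_\infty)\|_{L^q_k}\ge c_5A_nt_n^{k+\frac1{2q}}=c_5\epsilon2^{-n}t_n^{-m-\frac12(\frac1p-\frac1q)}
\]
for large $n$. Since $\varsigma(t_n)\le4^{-n}$, the claim follows.
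\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
\textbf{Step 1: The assumptions.}
In \eqref{example} we have $H(s)=-(1-s)(2-3s)$ and $\Vs'=\Vs(1-\Vs^2)$. This gives $\Vs''+\Vs'+H(\Vs^2)\Vs=0$. Since $H(0)=\sigma=-2$, Assumptions \ref{A1}--\ref{A3} hold, with $b=\kappa=0$ and $d=1$. The operator $L$ acts on real and imaginary parts by
\[
L_1=L_2+2\Vs^2H'(\Vs^2),\qquad L_2=\partial_x^2+\partial_x+H(\Vs^2).
\]
These have the positive null functions $e_1=\Vs'$ and $e_2=\Vs$, and $e_j'/e_j$ is bounded.

Let $L_jv=sv$ with $0\ne v\in H^2$ and $\Re s\ge0$. One spatial eigenvalue at $+\infty$ has real part at least $0$, and the other at most $-1$. So $v,v'=O(e^{-x})$ as $x\to\infty$, and integration by parts gives
\[
s\int e^x|v|^2\,dx=-\int e^xe_j^2\,|(v/e_j)'|^2\,dx .
\]
Hence $s=0$ and $v$ is a multiple of $e_j$. This forces $j=1$, because $\Vs\notin L^2$. The exponentially decaying adjoint solution $e^x\Vs'$ is not orthogonal to $\Vs'$, which excludes generalized eigenfunctions. So Assumption \ref{A4} holds, and $\psi$ is a positive multiple of $e^x\Vs'$.

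\textbf{Step 2: Phase gradients accelerate the front.}
For $\gamma\in\{0,\frac12\}$ take
\[
\phi_1(x)=\epsilon\,\big(\log(2+\eta(x))\big)^{-\gamma}\cos\sqrt{\eta(x)} .
\]
Write $z=z_1+iz_2$ and let $t\to\infty$. By \eqref{far1} and Theorem \ref{thm:reg},
\[
\|z\|_{X^1}+\|\tilde\theta_x\|_\infty=O(t^{-\frac12}),\qquad\|\tilde\rho\|_{C^1}=O(t^{-\frac34}).
\]
Hence $\|\cN\|_X=O(t^{-1})$ and $\|\Re\cF\|_X=O(t^{-3/4})$. The operator $L-P$ does not couple $z_1$ and $z_2$. So \eqref{z} and \eqref{semi} give $\|z_1\|_{X^1}+|\tau'|=O(t^{-3/4})$ and
\begin{equation}\label{z2}
z_{2,t}=L_2z_2+2\tilde\theta_x\Vs'+O(t^{-1}).
\end{equation}
Put $v=z_2/\Vs$. Expanding the real part of $\cN+\cQ$ in \eqref{J}, we obtain
\[
J'=\int\psi\big[\Vs\tilde\theta_x^2+2\tilde\theta_x(\Vs v)_x-H'(\Vs^2)\Vs^3v^2\big]dx+O(t^{-\frac54}).
\]
We have the identity
\[
vL_2(\Vs v)=L_1\big(\tfrac12\Vs v^2\big)-\Vs v_x^2-H'(\Vs^2)\Vs^3v^2 .
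\]
Since $(|\psi|+|\psi'|)/\Vs=O(e^{-|x|})$, integration by parts gives $(\psi,L_1(\Vs v^2))=0$. Thus \eqref{z2} implies
\[
\frac d{dt}\,\frac12\int\psi\Vs v^2\,dx=\int\psi\big[-\Vs v_x^2-H'(\Vs^2)\Vs^3v^2+2\tilde\theta_x\Vs'v\big]dx+O(t^{-\frac32}).
\]
Subtract this from the formula for $J'$ and integrate in time. Both $\tau-J$ and $\int\psi\Vs v^2\,dx$ are bounded. With $\Phi=\tilde\theta+v$ we arrive at
\begin{equation}\label{drift}
\tau(t)=\int_1^t\cD(s)\,ds+O(1),\qquad\cD=\int\psi\Vs\Phi_x^2\,dx\ge0 .
\end{equation}

\textbf{Step 3: A lower bound for $\cD$.}
By \eqref{far} and \eqref{z2},
\[
\Phi_t=\Phi_{xx}+(1+2\Vs'/\Vs)\Phi_x+O(t^{-1})\qquad\text{on }[-3,3].
\]
The mean value $\bar\Phi=\int\varphi\Phi\,dx/\int\varphi\,dx$ therefore satisfies
\begin{equation}\label{mean}
|\bar\Phi'|\le C\cD^{\frac12}+O(t^{-1}),\qquad\bar\Phi(t)=\theta(t+\tau(t),t)+O(t^{-\frac12}).
\end{equation}
Define $t_n$ by $t_n+\tau(t_n)=x_n:=(n\pi)^2$. Since $|\tau'|\le\frac12$ and $\tau=O(\log t)$, we have $t_{n+1}-t_n\le Cn$ and $x_n/t_n\to1$. Let $A_n=\epsilon(\log x_n)^{-\gamma}$. For fixed $\xi$,
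\[
(-1)^nA_n^{-1}\phi_1(x_n+\sqrt{t_n}\,\xi)\to\cos(\xi/2).
\]
Moreover, $|\phi_1|+|\phi_1'|\le CA_n$ on $[x_n/2,\infty)$, and the Gaussians centered at $x_n$ at time $t_n$ give exponentially small mass to the complement. By dominated convergence,
\[
(-1)^nA_n^{-1}(\Gamma^d_{t_n}*\phi_1)(x_n)\to e^{-\frac14},\qquad Z(x_n,t_n)\le CA_n .
\]
For small $\delta$ and large $n$, \eqref{far2} and \eqref{mean} now give $(-1)^n\bar\Phi(t_n)\ge A_n/2$. Integrate the first estimate in \eqref{mean} over $[t_n,t_{n+1}]$. The error is $O(1/n)=o(A_n)$, so the Cauchy-Schwarz inequality yields
\[
\int_{t_n}^{t_{n+1}}\cD\,dt\ge c_6\frac{A_n^2}n\ge\frac{c_7\,\epsilon^2}{n(\log n)^{2\gamma}} .
\]
Summing over $n$ and using \eqref{drift}, we obtain $\tau(t)\ge c_0\epsilon^2\log t$ for $\gamma=0$ and $\tau(t)\ge c_0\epsilon^2\log\log t$ for $\gamma=\frac12$, for large $t$.

Finally, both this shift and the one in Theorem \ref{thm:orbital} satisfy $\||V(t)|-\Vs(\cdot-\tau(t))\|_\infty\to0$. Since $\Vs$ is strictly increasing, they differ by $o(1)$, and the proof is complete.
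\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:transport}}\label{appA}

Write $x+x_0=y+\xi$, where $y$ is the variable of integration in the convolution. The number
\[
W=1+|x|+x_0=1+y+\xi+2x_-
\]
satisfies $1+|x|+t\le CW$. If $|\xi|\le W/2$, then $W\le4(1+y_+)(1+x_-)$. Otherwise $W\le4\xi^2/W\le C\xi^2/t$. In both cases
\[
1+|x|+t\le C(1+y_+)(1+x_-)(1+\xi^2/t).
\]
Raise this to the power $k+m$ and absorb the powers of $1+x_-$ into $e^{-\mu x_-}$. We get
\[
(1+t)^m(1+|x|+t)^ke^{-\mu x_-}\le C(1+y_+)^{k+m}(1+\xi^2/t)^{k+m}.
\]
By scaling, the kernel $\Gamma_t(\xi)(1+\xi^2/t)^{k+m}$ has $L^r$-norm $Ct^{-\frac12(1-\frac1r)}$. Young's inequality with $1-\frac1r=\frac1p-\frac1q$ finishes the proof.\qed

\section{Proof of Lemma \ref{lem:smooth}}\label{appB}

Let $\phi_1=\Gamma_1*\phi_0$. Then $\|\phi_1\|_\infty\le\|\phi_0\|_\infty\le M$, and
\[
\|\phi_1-\phi_0\|_\infty+\|\phi_1'\|_{C^2}\le C\varepsilon_0,\qquad|\partial_x^j\phi_1|\le C\,\Gamma_2*g_0\quad(j\le2).
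\]
The function $u=V-e^{i\phi_1}\Vs$ solves
\begin{gather*}
u_t=\alpha u_{xx}+cu_x+F(e^{i\phi_1}\Vs+u)-F(e^{i\phi_1}\Vs)+r,\\
r=e^{i\phi_1}\big[(i\alpha\phi_1''-\alpha(\phi_1')^2+ic\phi_1')\Vs+2i\alpha\phi_1'\Vs'\big],
\end{gather*}
and $\|u(0)\|_\infty+\|r\|_{C^1}\le C\varepsilon_0$. For small $\varepsilon_0$, Duhamel's formula and Gronwall's lemma give existence on $[0,1]$ with $\|u\|_\infty+t^{1/2}\|u_x\|_\infty\le C\varepsilon_0$. On $[\frac12,1]$ the inhomogeneity is then $O(\varepsilon_0)$ in $C^1$, so $\|u(1)\|_{C^2}\le C\varepsilon_0$.

Let $g=g_0+\Gamma_2*g_0$. Then $|u(0)|\le Cg$, and $|r|\le C\,\Gamma_2*g_0\le C\,\Gamma_s*g$ for $0<s\le1$. Hence
\[
|u(t)|\le C\,\Gamma_t*g+C\int_0^t\Gamma_{t-s}*|u(s)|\,ds .
\]
Iteration gives $|u(t)|\le C\,\Gamma_t*g$, and the differentiated Duhamel formula then gives $|u_x(t)|\le Ct^{-1/2}\Gamma_t*g$. Since $\Gamma_1*g\le C\,\Gamma_3*g_0$, the first two assertions follow with $u_1=e^{-i\phi_1}u(1)$.

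If $\phi_0=0$, then $r=0$ and we may take $g=|u_0|$. Letting the derivative fall on $u_0$ in the linear term yields $|u|+|u_x|\le C\,\Gamma_t*(|u_0|+|u_0'|)$ on $[0,1]$. This implies the bound in $H^1_k$.\qed

\end{document}
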